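\documentclass[leqno,a4paper,11pt]{article}

\usepackage{amsmath,amssymb}

\def\C{{\cal C}}
\def\O{{\cal O}}
\def\T{{\cal T}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\F{{\bf F}}
\def\P{{\bf P}}
\def\Z{{\bf Z}}
\def\H{{\rm H}}
\def\m{\mathfrak{m}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\tr{\mathrm{tr}}
\def\Tr{\mathrm{Tr}}
\def\pf{\par\vspace{1ex}\textit{Proof.}\ }
\def\qed{\hfill$\square$\par}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\vspace{1.5ex}\refstepcounter{para}{\bf\thepara}\ }
\newcommand{\sectioning}{\par\vspace{3ex}\refstepcounter{section}{\bf\thesection.}\ }

\begin{document}

{\footnotesize\noindent Running head: Equivariant deformation by means of matrices \hfill December 2026

\noindent Math.\ Subj.\ Class.\ (2020): 14D15, 14H37, 14G22}

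\vspace{2cm}

\begin{center}
{\Large Equivariant deformation of ordinary curves and of

\vspace{1ex}

Mumford curves by means of $2\times2$ matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}

\begin{quote}{\small {\bf Abstract.} We give a short proof of the theorem of Cornelissen and Kato on the Krull dimension and the tangent space of the equivariant deformation ring of an ordinary curve. We show directly that every lifting of a weakly ramified local action is conjugate to an action by homographies. The local deformation ring can then be read off from the identity $(1+vJ)^p=1+v^pJ^p$ for a $2\times 2$ matrix $J$. No cocycle is computed, and all characteristics and genera are covered. We also deduce the companion theorem on discrete subgroups of $PGL(2,K)$, and correct some entries in the original tables.}
\end{quote}

\vspace{2ex}

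{\bf Introduction.}

\vspace{1ex}

Let $X$ be a smooth projective curve of genus $g$ over a field $k$ of characteristic $p>0$, and $\rho:G\hookrightarrow\Aut(X)$ the action of a finite group. The liftings of $(X,\rho)$ to local Artinian $k$-algebras form a functor $D_{X,\rho}$, which has a hull $H_{X,\rho}$. Let $g_Y$ be the genus of $Y=G\backslash X$ and $r$ the number of geometric branch points of $X\to Y$. For a tame action with $g\geq2$, the hull is smooth of dimension $3g_Y-3+r$. Wild ramification produces further moduli.

\medskip

{\bf Example.} \ Let $p>3$. The group $(\Z/p\Z)^2$ acts by translations on the ordinary curve $(x^p-x)(y^p-y)=c$, where $c\in k^*$. The quotient is a line with two branch points, so $3g_Y-3+r=-1$. Nevertheless the curve moves with $c$.

\medskip

If $X$ is ordinary, the ramification group above the $i$-th branch point has the form $(\Z/p\Z)^{t_i}\rtimes\Z/n_i\Z$ with $t_i\geq0$ and $p\nmid n_i$. Let $s(n)$ be the degree over $\F_p$ of a primitive $n$-th root of unity, and put
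$$
\omega=\#\{i: t_i>0,\ n_i\leq2\}\ \mbox{ if }p>3,\qquad \omega=0\ \mbox{ if }p\leq3.
$$
The following is Theorem 5.1 of Cornelissen and Kato \cite{CK}, with its exceptional cases absorbed into one term and with a correction for $p=2$.

\medskip

{\bf Main Algebraic Theorem} (cf.\ \ref{main-alg}). \ {\sl If $X$ is ordinary, then
$$
\dim H_{X,\rho}=3g_Y-3+r+\sum_{i=1}^r\frac{t_i}{s(n_i)}+\dim_k\H^0(X,\T_X)^G,
$$
and the tangent space to $D_{X,\rho}$ has dimension $\dim H_{X,\rho}+\omega$. If $g\geq2$, the last term in the display vanishes and $H_{X,\rho}$ pro-represents $D_{X,\rho}$.}

\medskip

The local-global principle of Bertin and M\'ezard \cite{BM} reduces this to a question about actions on $k[[x]]$, which is where the difficulty lies. In \cite[\S\S3--4]{CK} that question is answered in three stages. One solves the cocycle equations, integrates the solutions by means of truncated Chebyshev polynomials, and argues that the resulting family is versal; $p=2$ needs a construction of its own. The tangent space has since been computed in other ways, by Kontogeorgis \cite{Ko07} and, for $p$-groups, by K\"ock and Kontogeorgis \cite{KK}. Both use spectral sequences, and neither method gives the Krull dimension. Later work on the rings themselves (\cite{CM}, \cite{BC}) starts from the computation in \cite{CK}. In particular, Cornelissen and M\'ezard note {\sl a posteriori} that all liftings are given by homographies, and remark that they know no direct proof of this in general \cite[2.2]{CM}.

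We prove that statement first, in equal characteristic (\ref{smooth}). What remains is to list the homomorphisms from a ramification group to $PGL(2,A)$ (\ref{matrices}). The elements of order $p$ go to matrices $1+vJ$ with a common $J$, whose square is a scalar $\alpha$, and for odd $p$
$$
(1+vJ)^p=1+v^p\alpha^{\frac{p-1}{2}}J.
$$
So the only obstruction is $\alpha^{(p-1)/2}=0$. This yields the hull, and with it both dimensions. Explicit cocycles, Chebyshev polynomials and obstruction classes are not needed.

Several ingredients have appeared before. The splitting of vector fields in \ref{fields}, and the vanishing of $\H^1$ on one summand, are used to first order in \cite[3.4--3.5]{CK} and in dual form in \cite{KK}. Byszewski and Cornelissen \cite[\S1]{BC}, studying the universality of the known hulls, factor a power series into a homography and a series congruent to $x$ modulo $x^3$. They also show that commuting homographies of this kind are affinely dependent when $p\neq2$. Kontogeorgis \cite{Ko08} relates deformations over domains to triangular matrices. We prove everything that we use from these sources.

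\medskip

The second part deduces the other main result of \cite{CK}. Let $K$ be a complete discretely valued field of characteristic $p$. Let $\phi:N\hookrightarrow PGL(2,K)$ be a discrete group which contains and normalizes the Schottky group of a Mumford curve of genus $g\geq2$. Let $T_N$ be its graph of groups, of cyclomatic number $c(T_N)$, and $D^\sim_{N,\phi}$ the functor of liftings of $\phi$ up to conjugation.

\medskip

{\bf Main Analytic Theorem} (cf.\ \ref{main-an}). \ {\sl The functor $D^\sim_{N,\phi}$ is pro-represented by a ring of dimension
$$
3c(T_N)-3+\sum_v d(N_v)-\sum_e d(N_e),
$$
where $v$ and $e$ run over the vertices and edges of $T_N$, and
$$
d(G)=\left\{\begin{array}{ll}
0&\mbox{if }G=1,\\
t+1&\mbox{if }G=(\Z/p\Z)^t,\ t>0,\\
t/s(n)+2&\mbox{if }G=(\Z/p\Z)^t\rtimes\Z/n\Z,\ t\geq0,\ n>1,\ p\nmid n,\\
3&\mbox{otherwise.}
\end{array}\right.
$$}

{\bf Example} (continued). \ The algebraic theorem gives dimension $-3+2+2=1$. For $|c|<1$ the curve is a Mumford curve with $N=\Z/p\Z\ast\Z/p\Z$, and the analytic theorem gives $-3+2d(\Z/p\Z)=1$ as well. The table in \cite{CK} has $t$ in place of $t+1$, which would give a negative dimension here.

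\medskip

{\bf Remark.} \ All differences from the statements in \cite{CK} are listed in \ref{diff-local}, \ref{diff-global} and \ref{diff-an}. They refer to the arXiv version dated August 24, 2001. The simplification is in Part A. Part B also supplies a transversality argument, which is needed before dimensions can be added and subtracted along $T_N$. We neither use nor reprove the comparison of the two functors in \cite[\S9]{CK}.

\medskip

{\bf Convention.} \ We write $\dim$ for Krull dimension, and $\dim_k$ or $h^i$ for dimensions of vector spaces. Curves are geometrically connected.

\vspace{3ex}

{\bf PART A: ALGEBRAIC THEORY}

\sectioning{\bf Global and local deformation functors}

\para\label{hulls}{\bf Hulls.} \ Let $\C_k$ be the category of local Artinian $k$-algebras $(A,\m_A)$ with residue field $k$. A {\sl small extension} is a surjection $A'\to A$ in $\C_k$ with one-dimensional kernel $k\epsilon$. A morphism $F\to D$ of functors on $\C_k$ is {\sl smooth} if $F(A')\to F(A)\times_{D(A)}D(A')$ is onto for every small extension. A {\sl hull} of $D$ is a complete Noetherian local $k$-algebra $H$ with a smooth morphism $\Hom(H,-)\to D$ that is bijective on tangent spaces \cite{Sc}. We use the following standard fact (cf.\ \cite[Tag 06T5]{St}).

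\vspace{1ex}

{\sl If $D$ has a hull $H$ and $\Hom(R,-)\to D$ is smooth, then $R$ is a power series ring over $H$. The number of variables is the dimension of the kernel of the tangent map.}

\para\label{global}{\bf The global functor.} \ The set $D_{X,\rho}(A)$ consists of the isomorphism classes of smooth $A$-curves with $G$-action whose special fiber is identified with $(X,\rho)$.

Its hull commutes with extension of $k$. Indeed, a formal lifting over $S/I$, where $S$ is a power series ring and $I\subseteq\m_S^2$, is a hull exactly when its tangent map to the equivariant cohomology group $\H^1(X;G,\T_X)$ is bijective and its obstruction map $(I/\m_SI)^*\to\H^2(X;G,\T_X)$ is injective. Both conditions survive a field extension. So {\sl we take $k$ algebraically closed in Part A}, and the dimension formulas then hold over any field.

\para\label{local}{\bf The local functor.} \ Let $\A(A)$ be the group, under composition, of series $a_0+a_1x+\cdots\in A[[x]]$ with $a_0\in\m_A$ and $a_1\in A^*$. We identify it with $\Aut_AA[[x]]$ by letting $f$ act as $h\mapsto h\circ f^{-1}$. For a local action $\rho:G\hookrightarrow\A(k)$, let $D_\rho(A)$ be the set of homomorphisms $G\to\A(A)$ lifting $\rho$, modulo conjugation by the kernel of $\A(A)\to\A(k)$.

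Choose a point of $X$ above each branch point $P_1,\dots,P_r$ of $\pi:X\to Y$. Its stabilizer acts on the completed local ring, which gives local actions $\rho_1,\dots,\rho_r$. The next result holds for arbitrary ramification.

\para\label{BM}{\bf Theorem} (Bertin--M\'ezard \cite[2.1, 2.2, 3.3.5]{BM}). \ {\sl The functors $D_{X,\rho}$ and $D_{\rho_i}$ have hulls, and $H_{X,\rho}$ is a power series ring in $h^1(Y,(\pi_*\T_X)^G)$ variables over $H_{\rho_1}\hat\otimes\cdots\hat\otimes H_{\rho_r}$. If $g\geq2$, then $D_{X,\rho}$ is pro-representable.} \qed

\para\label{weak}{\bf Weak ramification.} \ For a local action, let $G_j$ be the group of all $\sigma$ with $\sigma(x)\equiv x \bmod x^{j+1}$. Then $G_1$ is a normal Sylow $p$-subgroup of $G=G_0$, and the different has exponent $\sum_{j\geq0}(|G_j|-1)$ \cite[IV, \S\S1--2]{Se68}. The action is {\sl weakly ramified} if $G_2=1$. By Nakajima \cite[Theorem 2(i)]{Na}, every local action coming from an ordinary curve is weakly ramified. We use nothing else about ordinary curves.

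\sectioning{\bf Reduction to homographies}

\vspace{1ex}

In this section and the next, $\rho$ is a weakly ramified action of $G\neq1$ on $\O=k[[x]]$. We write $\m=x\O$, $V=G_1$, $q=|V|=p^t$, $n=[G:V]$ and $s=s(n)$. Define $\chi:G\to k^*$ by $\sigma(1/x)\equiv\chi(\sigma)/x \bmod\O$; its kernel is $V$. Let $\m_\chi$ denote $\m$ with the twisted action $\sigma*h=\chi(\sigma)^{-1}\sigma(h)$.

\para\label{vanish}{\bf Lemma.} \ $\H^1(G,\m_\chi)=0$.

\pf As $p\nmid n$, it suffices to show that $\m$ is a free $k[V]$-module. Write $\O^V=k[[y]]$ and $\Tr=\sum_{\sigma\in V}\sigma$. The inverse different of $\O/\O^V$ is $\m^{2-2q}$, which does not contain $y^{-2}\m=\m^{1-2q}$. Hence there is $w\in\m$ with $\Tr(w)\notin y^2\O^V$, that is, $\Tr(w)\notin y\m$.

Every non-zero left ideal of $k[V]$ contains a non-zero $V$-invariant element, and so contains $\Tr$. Therefore the map $k[V]\to\m/y\m$, $a\mapsto aw$, is injective. It is bijective since both sides have dimension $q$. By Nakayama's lemma, the $q$ elements $\sigma(w)$ form a basis of $\m$ over $k[[y]]$. \qed

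\para\label{normal}{\bf Corollary.} \ {\sl The parameter $x$ can be chosen so that, in the coordinate $z=1/x$,
$$
G=\{z\mapsto\zeta^jz+u\ :\ j\in\Z/n\Z,\ u\in V\}.
$$
Here $\zeta$ is a primitive $n$-th root of unity, and $V$ is identified with an $\F_p(\zeta)$-subspace of $k$ of dimension $t/s$, which contains $1$ if $t>0$.}

\pf The cocycle $\sigma\mapsto\sigma*(1/x)-1/x$ takes values in $\O=k\oplus\m$. By \ref{vanish}, its second component is $\sigma*h-h$ for some $h\in\m$. Then $z=1/x-h$ satisfies $\sigma(z)\in\chi(\sigma)z+k$, and we take $1/z$ as the new parameter. Now $G$ is a group of affine maps, $V$ is its subgroup of translations, and $G/V$ is the group of $n$-th roots of unity. If $n>1$, translate $z$ so that an element with multiplier $\zeta$ fixes $0$. Conjugation by this element multiplies $V$ by $\zeta$. Finally, rescale $z$. \qed

\vspace{1ex}

{\bf \ref{normal}.1 Remark.} \ Both statements are known. For the freeness of $\m$ see Ullom \cite{Ul} and K\"ock \cite{Koe}; the trace argument is the one used by Johnston \cite{Jo}. For the normal form see \cite{CK05} and the appendix to \cite{KK}.

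\para\label{fields}{\bf Vector fields.} \ The $G$-module $\Theta=\O\frac{d}{dx}$ is the direct sum of the submodules
$$
M=\langle1,x,x^2\rangle\tfrac{d}{dx}=\langle1,z,z^2\rangle\tfrac{d}{dz}
\qquad\mbox{and}\qquad
\Theta'=x^3\O\tfrac{d}{dx}=\m\tfrac{d}{dz}.
$$
The first is the space of vector fields on $\P^1$. The second is isomorphic to $\m_\chi$, so $\H^1(G,\Theta')=0$, again by \ref{vanish}.

Let $\B(A)\subset\A(A)$ be the subgroup of homographies, i.e., of elements of $PGL(2,A)$ whose reduction fixes $x=0$. For a small extension $A'\to A$, the maps $\A(A')\to\A(A)$ and $\B(A')\to\B(A)$ are onto. The rule $x+\epsilon h\leftrightarrow h\frac{d}{dx}$ identifies their kernels with $\Theta$ and $M$ respectively. Conjugation by $f\in\A(A')$ acts on $\Theta$ as the image of $f$ in $\A(k)$ acts on vector fields. In particular it preserves $\Theta'$.

By \ref{normal} we have $G\subset\B(k)$. Let $F(A)$ be the set of homomorphisms $G\to PGL(2,A)$ lifting this inclusion, {\sl not} taken modulo conjugation. They have values in $\B(A)$, so there is a morphism $F\to D_\rho$.

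\para\label{smooth}{\bf Proposition.} \ {\sl The morphism $F\to D_\rho$ is smooth, and the kernel of its tangent map has dimension $3-\dim_kM^G$.}

\pf Let $A'\to A$ be a small extension, $\varphi\in F(A)$, and $\rho':G\to\A(A')$ a lifting whose reduction to $A$ is equivalent to $\varphi$. After conjugating $\rho'$ we may assume that this reduction equals $\varphi$. The inverse image of $\B(A)$ in $\A(A')$ is
$$
\Theta\cdot\B(A')=\Theta'\rtimes\B(A'),
$$
because $\Theta=\Theta'\oplus M$ and $\Theta\cap\B(A')=M$. Write $\rho'(\sigma)=\theta(\sigma)\varphi'(\sigma)$ accordingly. Then $\varphi'\in F(A')$ lifts $\varphi$, and $\theta:G\to\Theta'$ is a cocycle. It is a coboundary, so an element of $\Theta'$ conjugates $\rho'$ into $\varphi'$. This proves smoothness.

The tangent map sends a cocycle $G\to M$ to its class in $\H^1(G,\Theta)=\H^1(G,M)$. Its kernel is the space of coboundaries, which is isomorphic to $M/M^G$. \qed

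\sectioning{\bf Computation of the local hull}

\vspace{1ex}

Put $\ell=\frac{p-1}{2}$ if $p$ is odd, $t>0$ and $n\leq2$. In all other cases put $\ell=1$.

\para\label{matrices}{\bf Proposition.} \ {\sl The functor $F$ is pro-represented by
$$
R=k[[x_0,x_1,\dots,x_d]]/(x_0^\ell),
$$
where $d=t+1$ if $n=1$, and $d=t/s+2$ if $n>1$.}

\pf We use the coordinate $z$. Translation by $u$ is the matrix $1+uE$ with $E=\mat0100$, and multiplication by $\zeta$ is $\tau=\mat{\zeta}001$.

\vspace{1ex}

{\sl The case $n=1$.} Let $u_1=1,u_2,\dots,u_t$ be an $\F_p$-basis of $V$. We claim that a lifting to $A$ can be written uniquely as $u_i\mapsto1+v_iJ$, where $v_i\in A$ lifts $u_i$, $v_1=1$, and
$$
J=\begin{pmatrix}a&b\\c&-a\end{pmatrix}\mbox{ lifts }E,\qquad\mbox{with }a=0\mbox{ if }p=2.
$$
Represent the image of $u_i$ by a matrix $g_i$ lifting $1+u_iE$.

If $p$ is odd, scale $g_1$ to have trace $2$, so that $g_1=1+J$. We have $g_1g_i=\lambda g_ig_1$ for a scalar $\lambda$. Since $\tr(g_1g_i)$ is a unit, $\lambda=1$.

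If $p=2$, the matrices $g_1$, $g_i$ and $g_1g_i$ $(i>1)$ have scalar squares and are non-scalar modulo $\m_A$. By Cayley--Hamilton they have trace zero. So $g_1$ can again be scaled to $1+J$. The identity $g_1g_i+g_ig_1=\tr(g_1g_i)$, valid for traceless $g_1$ and $g_i$, shows that $g_1g_i=g_ig_1$.

In both cases $g_i$ commutes with $J$. As $b$ is a unit, $A^2$ is a cyclic $A[J]$-module, so $g_i\in A[J]=A\oplus AJ$. Scaling $g_i$ proves the claim.

Conversely, any such matrices $1+v_iJ$ commute, and
$$
(1+v_iJ)^p=1+v_i^pJ^p,\qquad J^2=\alpha:=a^2+bc.
$$
For $p=2$ this power is always scalar. So $F$ is smooth, with the $t+1$ coordinates $b-1$, $c$ and $v_i-u_i$ $(i>1)$. For odd $p$ it is scalar if and only if $\alpha^{(p-1)/2}=0$. Since $c=(\alpha-a^2)/b$, we may take as coordinates $x_0=\alpha$ and the $t+1$ elements $a$, $b-1$ and $v_i-u_i$ $(i>1)$.

\vspace{1ex}

{\sl The case $n>1$.} The eigenvalues of $\tau$ are distinct, so its image under a lifting is diagonalizable. The ratio of the eigenvalues is an $n$-th root of unity lifting $\zeta$, hence equals $\zeta$. The image is therefore $h\tau h^{-1}$ for a unique $h=\mat1{h_1}{h_2}1$ with $h_1,h_2\in\m_A$. This accounts for two free coordinates, and it remains to describe the liftings that send $\tau$ to $\tau$. If $t=0$, we are done.

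If $t>0$, the restriction to $V$ has the form $u\mapsto1+f(u)J$ with $f(1)=1$, by the first case. It extends to $G$ by $\tau\mapsto\tau$ exactly when
$$
\tau(1+f(u)J)\tau^{-1}=1+f(\zeta u)J\qquad(u\in V).
$$
(A scalar factor between the two sides must be $1$: compare traces if $p$ is odd, and diagonal entries if $p=2$.) Entry by entry, this says
$$
f(\zeta u)=\zeta f(u),\qquad a=0,\qquad(\zeta^2-1)c=0.
$$
If $n=2$, the last condition is empty. The first is automatic, because $(1+vJ)(1-vJ)$ is scalar. So only the coordinate $a$ is lost, and $d=t+2$. If $n>2$, then $J=bE$, and $bf$ is an arbitrary $\F_p(\zeta)$-linear map $V\to A$ lifting the inclusion $V\subset k$. This gives $t/s$ free coordinates, and $d=t/s+2$. \qed

\para\label{local-thm}{\bf Theorem.} \ {\sl Put $\delta_\rho=1$ if $q\leq2$, and $\delta_\rho=2$ if $q>2$. Then
$$
H_\rho\cong k[[x_0,x_1,\dots,x_m]]/(x_0^\ell),\qquad m=1+t/s-\delta_\rho.
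$$}

\pf By \ref{hulls} and \ref{smooth}, $R\cong H_\rho[[y_1,\dots,y_j]]$ with $j=3-\dim_kM^G$.

If $h(z)\frac{d}{dz}\in M$ is $V$-invariant, then $h-h(0)$ vanishes on $V$. So $h$ is constant if $q>2$, while for $q=2$ the invariant $h$ are spanned by $1$ and $z^2+z$. If $n>1$, the $\tau$-invariant fields are the multiples of $z\frac{d}{dz}$. Since $q=2$ forces $n=1$, we obtain:
\begin{center}
\begin{tabular}{l|c|c|c}
&$d$&$j$&$d-j$\\ \hline
$q=1$&$2$&$2$&$0$\\
$q=2$&$2$&$1$&$1$\\
$q>2,\ n=1$&$t+1$&$2$&$t-1$\\
$q>2,\ n>1$&$t/s+2$&$3$&$t/s-1$
\end{tabular}
\end{center}
Thus $\dim H_\rho=d-j=m$. If $\ell=1$, then $R$ is regular, and so is $H_\rho$. If $\ell>1$, then $x_0$ is non-zero in $\m_R/\m_R^2$ and, being nilpotent, maps to zero in $k[[y_1,\dots,y_j]]$. So $x_0,y_1,\dots,y_j$ are independent in $\m_R/\m_R^2$. We may therefore take the $y$'s among the coordinates $x_1,\dots,x_d$, and divide by them. \qed

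\para\label{diff-local}{\bf Remark.} \ This differs from \cite[4.4--4.5]{CK} in two places.

(a) For $p=2$, $n=1$ and $t>1$, the hull is smooth of dimension $t-1$. The table in loc.\ cit.\ has the same tangent space but Krull dimension $t-2$. For $t=2$, our value agrees with the versal ring of the Klein group found in \cite{CM}.

(b) For $p>3$, $n\leq2$ and $t>1$, the ring in loc.\ cit., reproduced in \cite{CM}, has the further relations $x_0x_i=0$. They do not affect either dimension, but they do not hold: by \ref{matrices}, $\alpha$ and the $v_i$ vary independently.

\sectioning{\bf Main theorem on algebraic deformation}

\para\label{main-alg}{\bf Theorem.} \ {\sl Suppose that all local actions of $G$ on $X$ are weakly ramified; this holds if $X$ is ordinary. Let $\eta=\dim_k\H^0(X,\T_X)^G$ and
$$
\mu=3g_Y-3+r+\sum_{i=1}^r\frac{t_i}{s(n_i)}+\eta .
$$
Then, with $\omega$ as in the introduction,
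$$
H_{X,\rho}\cong k[[\alpha_1,\dots,\alpha_\omega,x_1,\dots,x_\mu]]\big/\big(\alpha_1^{(p-1)/2},\dots,\alpha_\omega^{(p-1)/2}\big).
$$
In particular, $\dim H_{X,\rho}=\mu$ and $\dim_kD_{X,\rho}(k[\epsilon])=\mu+\omega$. If $g\geq2$, then $\eta=0$ and $H_{X,\rho}$ pro-represents $D_{X,\rho}$.}

\pf A $G$-invariant rational vector field on $X$ is the same thing as a rational vector field on $Y$. Let $y$ be a parameter at $P_i$ and $x$ a parameter at a point above it. By \ref{weak}, $dy/dx$ has order $n_ip^{t_i}+p^{t_i}-2$. So $h(y)\frac{d}{dy}$ is regular above $P_i$ if and only if
$$
\mathrm{ord}_y(h)\geq\Big\lceil1+\frac{p^{t_i}-2}{n_ip^{t_i}}\Big\rceil=\delta_{\rho_i}.
$$
Hence $(\pi_*\T_X)^G=\T_Y(-\sum\delta_{\rho_i}P_i)$, as in \cite[1.6]{CK}. This sheaf has $h^0=\eta$. With $\delta=\sum\delta_{\rho_i}$, Riemann--Roch gives $h^1=3g_Y-3+\delta+\eta$. By \ref{BM},
$$
\dim H_{X,\rho}=3g_Y-3+\delta+\eta+\sum_{i=1}^r\dim H_{\rho_i}.
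\leqno{\indent\textrm{(\ref{main-alg}.1)}}
$$
By \ref{local-thm}, $\delta_{\rho_i}+\dim H_{\rho_i}=1+t_i/s(n_i)$, and exactly $\omega$ of the local hulls have $\ell>1$. The form of the ring and pro-representability now follow from \ref{BM}. Finally, a curve of genus $g\geq2$ has no non-zero vector fields. \qed

\para\label{diff-global}{\bf Remark.} \ For $\eta=0$, formula (\ref{main-alg}.1) is the one in \cite[5.1(a)]{CK}. The sheaf above has degree $2-2g_Y-\delta$, so $\eta\neq0$ in just two situations. If $g_Y=1$ and $r=0$, then $\eta=1$ and $\dim H_{X,\rho}=1$. If $g_Y=0$ and $\delta\leq2$, then $\eta=3-\delta$ and $\dim H_{X,\rho}=\sum\dim H_{\rho_i}$. These give the four exceptional cases of loc.\ cit., the first of which has to be read with $\delta=2$, as in its proof. In \cite[5.1(b)]{CK}, the extra term for $p=2$ should be deleted, by \ref{diff-local}(a).

\para{\bf Example (Drinfeld modular curves).} \ In the motivating example of \cite{CK}, $Y=\P^1$ and there are two branch points, with groups $\Z/(q+1)\Z$ and $\F_q^d\rtimes\F_q^*$, where $d$ is the degree of the level. For $g\geq2$ the dimension is $-3+2+d=d-1$, by the same count in every characteristic.

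\vspace{3ex}

{\bf PART B: ANALYTIC THEORY}

\sectioning{\bf The graph of groups of $N$}

\para\label{setup}{\bf Notation.} \ Let $K$ and $\phi:N\hookrightarrow PGL(2,K)$ be as in the introduction. As in \cite[\S7]{CK}, we enlarge $K$ so that the fixed points of elements of $N$ are rational and $N$ acts without inversion on the Bruhat--Tits tree. The ends of this tree are the points of $\P^1(K)$. The limit points of $N$ span a subtree $\T_N$, and $T_N=N\backslash\T_N$ is a finite connected graph with finite stabilizers $N_v$ and $N_e$.

For a subgroup $G\subseteq N$, let $D^\sim_G(A)$ be the set of liftings $G\to PGL(2,A)$ of $\phi|_G$, modulo conjugation by the kernel of $PGL(2,A)\to PGL(2,K)$. Thus $D^\sim_N=D^\sim_{N,\phi}$. Let $M$ be the space of vector fields on $\P^1_K$.

We recall the standard deformation theory of a finitely generated $G$ (cf.\ \cite{Sc}, \cite{Ma}). The functor $D^\sim_G$ has a hull $H^\sim_G$ and tangent space $\H^1(G,M)$. It is pro-representable if $M^G=0$. The obstruction to lifting along a small extension lies in $\H^2(G,M)$, and if it vanishes, $\H^1(G,M)$ acts transitively on the classes of liftings. All this is compatible with restriction to subgroups.

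\para\label{finite}{\bf Finite subgroups.} \ For finite $G$ we have $D^\sim_G=D_{\P^1,\phi|_G}$, because $\P^1$ is rigid and $\Aut(\P^1_A)=PGL(2,A)$. Let $d(G)$ and $\omega(G)$ be the numbers $r+\sum t_i/s(n_i)$ and $\omega$ of the cover $\P^1\to G\backslash\P^1$. Theorem \ref{main-alg} gives
$$
\begin{array}{l}
h^1(G,M)-h^0(G,M)=d(G)+\omega(G)-3,\\[.5ex]
h^1(G,M)-\dim H^\sim_G=\omega(G).
\end{array}
\leqno{\indent\textrm{(\ref{finite}.1)}}
$$
These $d(G)$ are the numbers in the introduction. For a group of affine maps this is immediate. By Dickson's classification (see \cite[\S1]{VP}), any other $G$ has either three tame branch points, or one tame and one wild branch point with $t=s(n)$. In both cases $d(G)=3$.

Call a point of $\P^1$ {\sl wild for $G$} if it is fixed by an element of $G$ of order $p$. Such an element is conjugate to a translation, so it has a single fixed point. The same then holds for any non-trivial finite $p$-group, since it has a non-trivial center. By Sylow's theorem, the wild points of $G$ form at most one orbit, and the stabilizer $B$ of a wild point contains a Sylow $p$-subgroup. For $\sigma\in G$ outside $B$, the group $B\cap\sigma B\sigma^{-1}$ fixes two points and so has order prime to $p$. By the stable element theorem \cite[III.10.3]{Br}, restriction is an isomorphism
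$$
\H^i(G,M)\stackrel{\sim}{\longrightarrow}\H^i(B,M)\qquad(i>0).
\leqno{\indent\textrm{(\ref{finite}.2)}}
$$

\para\label{forest}{\bf Lemma.} \ {\sl Call an edge $e$ wild if $p$ divides $|N_e|$. The wild edges of $T_N$ can be oriented, with origins $o(e)$, so that:

\textup{(i)} $N_e$ is the stabilizer in $N_{o(e)}$ of a wild point;

\textup{(ii)} each vertex is the origin of at most one wild edge;

\textup{(iii)} there is no oriented cycle of wild edges.}

\pf Let $e$ be a wild edge of $\T_N$. In a suitable basis, $N_e$ is represented by matrices in $GL(2,\O_K)$ with upper triangular reduction. Consider the character of $N_e$ given by the ratio of the reduced diagonal entries. For an element of its kernel, the ratio of the eigenvalues is a root of unity congruent to $1$, hence equals $1$. So the kernel is a normal Sylow $p$-subgroup, and its fixed point $P_e$ is fixed by $N_e$.

Orient $e$ towards the end $P_e$. This rule is $N$-equivariant. An element which fixes $o(e)$ and $P_e$ fixes the half-line between them, and this proves (i). The edge $e$ is determined by $o(e)$ and $P_e$, and the wild points of $N_{o(e)}$ form one orbit, which proves (ii).

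For the same reason, an oriented cycle lifts to an oriented path $e_1,\dots,e_{j+1}$ in $\T_N$ along which $P_{e_i}$ is constant, with $e_{j+1}=\gamma e_1$ for some $\gamma\in N$ and $j\geq1$. Say $P_{e_i}=\infty$. Then $\gamma(z)=az+b$, and $\gamma$ has infinite order, because it moves a half-line properly into itself. By (i) the groups $N_{e_i}$ increase with $i$. As the first and last are conjugate under $\gamma$, they are equal, and $\gamma$ normalizes $N_{e_1}$. So multiplication by $a$ preserves the finite non-zero group of translations in $N_{e_1}$. Then $a$ is a root of unity and $\gamma$ has finite order, a contradiction. \qed

\sectioning{\bf Main theorem on analytic deformation}

\para\label{main-an}{\bf Theorem.} \ {\sl The functor $D^\sim_N$ is pro-representable, and
\begin{align*}
\dim H^\sim_N&=3c(T_N)-3+\sum_vd(N_v)-\sum_ed(N_e),\\
\dim_KD^\sim_N(K[\epsilon])&=\dim H^\sim_N+\sum_v\omega(N_v)-\sum_e\omega(N_e).
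\end{align*}}

\pf A vector field invariant under a hyperbolic element vanishes at its two fixed points. As $g\geq2$, there are more than two such points in all. Hence $M^N=0$, and $D^\sim_N$ is pro-representable.

The action of $N$ on $\T_N$ gives an exact sequence \cite[VII.9]{Br}
$$
\cdots\to\H^i(N,M)\to\bigoplus_v\H^i(N_v,M)\stackrel{\partial^i}{\longrightarrow}\bigoplus_e\H^i(N_e,M)\to\H^{i+1}(N,M)\to\cdots
$$
in which $\partial^i$ is the difference of the restrictions from the two ends of each edge. Let $S$ be the set of vertices that are not the origin of a wild edge, and let $i>0$. Only wild edges contribute to the target of $\partial^i$. For these, $\H^i(N_{o(e)},M)\cong\H^i(N_e,M)$ by \ref{forest}(i) and (\ref{finite}.2). By (ii) and (iii), an equation $\partial^i\xi=\xi'$ has a unique solution with prescribed components at $S$, found by working backwards along the wild edges. So $\partial^i$ is onto, and its kernel projects isomorphically to $\bigoplus_{v\in S}\H^i(N_v,M)$.

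Since $\partial^1$ is onto, the first six terms of the sequence and (\ref{finite}.1) give
$$
h^1(N,M)=\sum_v\big(d(N_v)+\omega(N_v)-3\big)-\sum_e\big(d(N_e)+\omega(N_e)-3\big).
$$
The terms $-3$ add up to $3c(T_N)-3$.

Moreover, $\H^i(N,M)\to\bigoplus_{v\in S}\H^i(N_v,M)$ is injective for $i=2$ and surjective for $i=1$. The first fact shows that a class in $D^\sim_N(A)$ lifts along a small extension as soon as its restrictions to the $N_v$ $(v\in S)$ do. The second shows that the lifting can be adjusted to match given liftings of these restrictions. So $D^\sim_N\to\prod_{v\in S}D^\sim_{N_v}$ is smooth. By \ref{hulls} and (\ref{finite}.1),
$$
h^1(N,M)-\dim H^\sim_N=\sum_{v\in S}\omega(N_v)=\sum_v\omega(N_v)-\sum_e\omega(N_e).
$$
For the last equality, note that $\omega(N_e)=\omega(N_{o(e)})$ if $e$ is wild, by \ref{forest}(i), and that $\omega(N_e)=0$ otherwise. The two displayed formulas give the theorem. \qed

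\para\label{diff-an}{\bf Remark.} \ The numbers $h(G)$ and $t(G)$ of \cite[8.4]{CK} should be $d(G)$ and $d(G)+\omega(G)$. This changes the following entries of the table there:
\begin{itemize}
\item $(\Z/p\Z)^t$ of order greater than $2$, where $d=t+1$;
\item dihedral groups for $p=2$, where $d=3$ and $\omega=0$;
\item $A_5$ for $p=3$, where $\omega=0$.
\end{itemize}
The trivial group has $d=\omega=0$, and $A_5=PSL(2,5)$ has $\omega=1$ for $p=5$. The hypothesis $g\geq2$ was used only to get $M^N=0$. For $g=1$ the same proof gives the dimension formulas, with $\dim_KM^N$ added to the right hand side of the first one.

\end{document}
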